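\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Degenerations of torus rank one]{Subvarieties of $\cA_g$ without degenerations of torus rank one}
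\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $g$, the largest dimension of a subvariety of the moduli space of complex principally polarized abelian $g$-folds that does not reach the boundary of Mumford's partial compactification. It equals $2g-2$ for $g\le5$, and $\lfloor g/2\rfloor(\lfloor g/2\rfloor+1)$ for $g\ge6$.

The main step is to show that a subvariety of dimension at least $2g-r$ through a very general point has a degeneration of torus rank at most $r$. For $r=g$ this is the known bound for compact subvarieties through a very general point.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cA_g$ be the moduli space of complex principally polarized abelian varieties (ppav) of dimension $g$, and let
$$\cA_g^*=\cA_g\sqcup\cA_{g-1}\sqcup\dots\sqcup\cA_0$$
be its Satake compactification. Subvarieties are always closed and irreducible. For $1\le s\le g$, we say that a subvariety $Z\subset\cA_g$ has a {\em degeneration of torus rank $s$} if its closure in $\cA_g^*$ meets $\cA_{g-s}$. Equivalently, some one-parameter family of abelian varieties in $Z$ has a semiabelian limit whose toric part has dimension $s$. We call $Z$ {\em Hodge generic} if it contains a point with Mumford--Tate group $\GSp_{2g}$.

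Degenerations of torus rank one form the boundary of Mumford's partial compactification \cite{mumKod}. They are the degenerations best suited to induction on $g$, since the limiting theta function has only two terms. To use them, one has to know that the locus under study has such a degeneration. This issue arises, for example, in the work on singularities of theta divisors in \cite{cvdg} and \cite{gsm}, and it leads to the following problem.

\begin{Prob}\label{prob}
How large can a subvariety of $\cA_g$ be if it has no degeneration of torus rank one? In particular, does every subvariety of codimension at most $g$ have one?
\end{Prob}

For subvarieties with no degeneration at all, the answer is known. Keel and Sadun \cite{ks} proved Oort's conjecture that a subvariety of codimension at most $g$ is non-compact when $g\ge3$. Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{gmst} then found the largest dimension of a compact subvariety. These theorems do not say which boundary strata a larger subvariety meets.

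Our main result solves Problem~\ref{prob}.

\begin{Thm}\label{thm:main}
The largest dimension of a subvariety of $\cA_g$ with no degeneration of torus rank one is
$$
d(g):=\begin{cases}2g-2&\text{if } g\le5,\\[2pt]
\lfloor g/2\rfloor\,\bigl(\lfloor g/2\rfloor+1\bigr)&\text{if } g\ge6.\end{cases}
$$
\end{Thm}

The inequality $g(g-1)/2>d(g)$ holds exactly when $g\ge5$, which answers the second question.

\begin{Cor}
For $g\ge5$, every subvariety of $\cA_g$ of codimension at most $g$ has a degeneration of torus rank one. For each $g\le4$ this is false.
\end{Cor}

For large $g$ the value $d(g)$ is attained by loci of abelian varieties with extra endomorphisms. For Hodge generic subvarieties we prove a bound that is linear in $g$ and covers every torus rank.

\begin{Thm}\label{thm:generic}
Let $1\le r\le g$. A Hodge generic subvariety of $\cA_g$ of dimension at least $2g-r$ has a degeneration of torus rank $s$ for some $1\le s\le r$.
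\end{Thm}

\begin{Rem}
For $r=g$ the theorem says that a compact Hodge generic subvariety has dimension at most $g-1$. This case is due to \cite{gmst}, and it is sharp. We do not know whether Theorem~\ref{thm:generic} is sharp for all $g$ and $r$.

Since the Torelli map extends to $\overline\cM_g\to\cA_g^*$, the theorem also applies to curves. If a subvariety of $\cM_g$ of dimension at least $2g-1$ contains a curve with Hodge generic Jacobian, then its closure contains a stable curve whose dual graph has first Betti number one.
\end{Rem}

\begin{Rem}
Our proof of Theorem~\ref{thm:generic} follows the strategy of Keel and Sadun, who play the vanishing of $\lambda_g$ on a compact subvariety against the semipositivity of the Hodge bundle. We work with the class $\lambda_g\lambda_{g-r}$, which vanishes on a non-compact subvariety as soon as all its degenerations are deep enough. We obtain strict positivity from the Ax--Schanuel theorem. That theorem is used in a similar way in \cite{gmst}, and in the work of Andr\'e, Corvaja and Zannier \cite{acz} on the Betti map.
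\end{Rem}

\subsection*{Outline of the paper}
Section~\ref{sec:back} fixes notation and states the results that we quote. In Section~\ref{sec:vanish} we show that $\lambda_g\lambda_{g-r}$ vanishes on a subvariety with no degeneration of torus rank at most $r$, and turn this into a condition on tangent spaces. In Section~\ref{sec:generic} we show that large Hodge generic subvarieties violate this condition, which proves Theorem~\ref{thm:generic}. In Section~\ref{sec:upper} we deduce the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:examples} gives examples attaining the bound, by real multiplication for $g\ne3,5$, and by cusp forms for $g=3,5$.

\section{Background and notation}\label{sec:back}

Let $V=\QQ^{2g}$ with its standard symplectic form. We view the Siegel space $\HH_g$ as an open subset of the Lagrangian Grassmannian of $V_\CC$, by sending $\tau$ to the fiber $\EE_\tau\subset V_\CC$ of the Hodge bundle. A tangent vector $t$ at $\tau$ is then a symmetric linear map
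$$t\colon\EE_\tau\to V_\CC/\EE_\tau=\EE_\tau^\vee.$$

Let $\cA_g(3)$ be the fine moduli space with level three structure, and fix a smooth projective toroidal compactification $\overline\cA_g(3)$, see \cite{fc}. It maps to $\cA_g^*$ and carries a semiabelian scheme $\cG$. Over the preimage of $\cA_{g-s}$ the fibers of $\cG$ have toric part of dimension $s$. The Hodge bundle extends as $\EE=(\Lie\cG)^\vee$, and we put $\lambda_j=c_j(\EE)$.

\begin{Fact}[\cite{vdg}, \cite{ev}]\label{fact:lambda}
The class $\lambda_g$ restricts to zero in $\CH^g(\cA_g(3))_\QQ$. The relation $c(\EE)c(\EE^\vee)=1$ holds in $H^*(\overline\cA_g(3),\QQ)$.
\end{Fact}

\begin{Fact}[{\cite[Proposition~I.2.9]{fc}}]\label{fact:torus}
Let $G$ be a semiabelian scheme over a normal variety $S$. A subtorus of $G$ over a dense open subset of $S$ extends to a subtorus of $G$ over $S$.
\end{Fact}

Given a subvariety $Z\subset\cA_g$, choose a component $Z(3)$ of its preimage in $\cA_g(3)$. By a {\em model} of $Z$ we mean a projective resolution $X$ of the closure of $Z(3)$ in $\overline\cA_g(3)$, such that the preimage $D\subset X$ of the boundary is a simple normal crossing divisor, possibly empty. We keep the notation $\cG$, $\EE$, $\lambda_j$ for the pullbacks to $X$.

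Let $\Omega$ be $\frac{i}{2\pi}$ times the curvature of the Hodge metric on $\EE$. For $v\in\EE_\tau$, let $\varphi_1,\dots,\varphi_g$ be the coordinates of the linear map $t\mapsto t(v)$ in an orthonormal basis of $\EE_\tau^\vee$. The curvature formula of Griffiths \cite{griffiths} reads
\begin{equation}\label{eq:curv}
\eta_v:=\langle\Omega v,v\rangle=c\sum_{a=1}^g i\,\varphi_a\wedge\overline\varphi_a
\end{equation}
with a constant $c>0$. In particular $\operatorname{tr}\Omega$ is a K\"ahler form on $\cA_g(3)$. The Hodge metric is singular along the boundary, but it still computes Chern numbers.

\begin{Fact}[{\cite{mumProp}, \cite[Theorem~5.1]{kollar}}]\label{fact:int}
On a model $(X,D)$, the integral over $X\setminus D$ of a top degree polynomial in the Chern forms of the Hodge metric converges. It equals the corresponding Chern number of $\EE$ on $X$.
\end{Fact}

Finally, we need the following case of the Ax--Schanuel theorem of Mok, Pila and Tsimerman. Let $\pi\colon\HH_g\to\cA_g(3)$ be the uniformization.

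\begin{Fact}[{\cite[Theorem~1.1]{mpt}}]\label{fact:as}
Let $Y$ be an algebraic subvariety of the Lagrangian Grassmannian, and let $U$ be an irreducible analytic component of $Y\cap\pi^{-1}(Z(3))$. If
$$\dim U>\dim Z-\operatorname{codim}Y,$$
then $\pi(U)$ lies in a proper weakly special subvariety of $\cA_g(3)$.
\end{Fact}

A weakly special subvariety is a fiber of a product decomposition of a special subvariety, see \cite{moonen}. The only special subvariety through a Hodge generic point is the whole space, and its adjoint group is simple. Hence {\em a proper weakly special subvariety containing a Hodge generic point is that point.} We also recall that on a Hodge generic subvariety, the points that are not Hodge generic lie in a countable union of proper subvarieties.

\section{Vanishing of a tautological class}\label{sec:vanish}

The class $\lambda_g$ is supported on the boundary, while $\lambda_{g-r}$ vanishes on the deep part of the boundary. Both phenomena have been studied before: Ekedahl and van der Geer \cite{evdg} computed a boundary cycle representing $\lambda_g$, and the vanishing of $\lambda_g$ on the boundary is the basis of \cite{cmop}. Combining them gives the following.

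\begin{Prop}\label{prop:vanish}
Let $1\le r\le g$, and let $Z\subset\cA_g$ be a subvariety with no degeneration of torus rank at most $r$. Then $\lambda_g\lambda_{g-r}=0$ in $H^*(X,\QQ)$ for every model $X$ of $Z$.
\end{Prop}

\begin{proof}
Let $\iota_j\colon D_j\to X$ be the inclusions of the components of $D$. By Fact~\ref{fact:lambda} and the localization sequence for Chow groups,
$$\lambda_g=\sum_j\iota_{j*}\alpha_j\qquad\text{with }\alpha_j\in\CH^{g-1}(D_j)_\QQ.$$
By the projection formula it is enough to show that $\iota_j^*\lambda_{g-r}=0$ for every $j$.

Over a dense open subset of $D_j$, the scheme $\cG$ is an extension of an abelian scheme by a torus of some dimension $s\ge1$. The image of $D_j$ in $\cA_g^*$ lies in the closure of $Z$, so $s>r$. Since $D_j$ is smooth, Fact~\ref{fact:torus} extends this torus to a subtorus $T\subset\cG|_{D_j}$. We get an exact sequence of vector bundles
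$$0\to\EE'\to\EE|_{D_j}\to(\Lie T)^\vee\to0.$$
A torus over a normal variety splits on a finite \'etale cover, so the rational Chern classes of $\Lie T$ vanish. Therefore $\iota_j^*\lambda_{g-r}=c_{g-r}(\EE')$. This is zero because $\EE'$ has rank $g-s<g-r$.
\end{proof}

We now give a pointwise criterion for the same class to be nonzero.

\begin{Prop}\label{prop:positive}
Let $1\le r\le g$. Suppose that there are a smooth point $z\in Z(3)$ and vectors $v,w\in\EE_z$ such that, on the tangent space $T_zZ(3)$,
\begin{enumerate}
\item the map $t\mapsto t(v)$ has rank $g$, and
\item the map $t\mapsto(t(v),t(w))$ has rank at least $2g-r$.
\end{enumerate}
Then $\lambda_g\lambda_{g-r}\ne0$ in $H^*(X,\QQ)$ for every model $X$ of $Z$.
\end{Prop}

\begin{proof}
For a $g\times g$ matrix $M$ let $h_j(M)=\operatorname{tr}\Sym^jM$, the complete symmetric function of degree $j$ in its eigenvalues. Let $\mu$ be the invariant probability measure on the unit sphere of $\CC^g$. By Schur's lemma, the average over this sphere of the orthogonal projections onto the lines $\CC u^{\otimes j}\subset\Sym^j\CC^g$ is a scalar operator of trace one. Hence
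\begin{equation}\label{eq:average}
h_j(M)=\binom{g+j-1}{j}\int\langle Mu,u\rangle^j\,d\mu(u).
\end{equation}
This is a polynomial identity in the entries of $M$, so it also holds for the matrix of two-forms $\Omega$.

The forms $h_j(\Omega)$ are polynomials in the Chern forms. The corresponding characteristic classes are the components of $c(\EE^\vee)^{-1}$, and by Fact~\ref{fact:lambda} these are the $\lambda_j$. Put $k=\dim Z-(2g-r)$, which is nonnegative by (2). Fact~\ref{fact:int} gives
\begin{equation}\label{eq:integral}
\int_X\lambda_g\lambda_{g-r}\lambda_1^k
=\int_{X\setminus D}h_g(\Omega)\wedge h_{g-r}(\Omega)\wedge(\operatorname{tr}\Omega)^k.
\end{equation}
We may compute the right side on the smooth locus of $Z(3)$. By \eqref{eq:average}, the integrand at a point is a positive multiple of the average of
\begin{equation}\label{eq:integrand}
\eta_u^g\wedge\eta_{u'}^{g-r}\wedge(\operatorname{tr}\Omega)^k
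\end{equation}
over all pairs of unit vectors $u,u'$ in the fiber of $\EE$.

Let $\varphi_a$ and $\psi_a$ be the coordinates of $t\mapsto t(u)$ and $t\mapsto t(u')$, restricted to the tangent space of $Z(3)$. By \eqref{eq:curv}, the form $\eta_u^g\wedge\eta_{u'}^{g-r}$ is a positive multiple of
$$\sum_{|I|=g-r}\ \bigwedge_{a=1}^g\bigl(i\,\varphi_a\wedge\overline\varphi_a\bigr)\wedge\bigwedge_{b\in I}\bigl(i\,\psi_b\wedge\overline\psi_b\bigr).$$
Since $\operatorname{tr}\Omega$ is K\"ahler, \eqref{eq:integrand} is a nonnegative multiple of the volume form. It is positive if the $2g-r$ linear forms $\varphi_1,\dots,\varphi_g$, $(\psi_b)_{b\in I}$ are independent for some $I$.

Conditions (1) and (2) say precisely that such an $I$ exists for the pair $(v,w)$. They are open conditions, invariant under rescaling $v$ and $w$, so they hold on a nonempty open set of pairs of unit vectors. Thus the integrand in \eqref{eq:integral} is everywhere nonnegative, and is positive near $z$. The integral is therefore positive.
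\end{proof}

\section{Degenerations of Hodge generic subvarieties}\label{sec:generic}

We now verify the conditions of Proposition~\ref{prop:positive}. Let $Z$ be Hodge generic of dimension $n$. Choose a connected locally closed complex submanifold $B\subset\HH_g$ that maps isomorphically onto an open subset of the smooth locus of $Z(3)$. For $1\le k\le g$ put
$$c_k=kg-\tfrac12k(k-1),$$
so that $c_1=g$ and $c_2=2g-1$.

\begin{Prop}\label{prop:rank}
For all $(\tau,W)$ in a dense open subset of the Grassmann bundle $\Gr(k,\EE|_B)$, the map $t\mapsto t|_W$ has rank $\min(n,c_k)$ on $T_\tau B$.
\end{Prop}

\begin{proof}
For an isotropic subspace $W\subset V_\CC$ of dimension $k$, let $Y_W$ be the variety of Lagrangian subspaces containing $W$. It is the Lagrangian Grassmannian of $W^\perp/W$, so it is smooth of codimension $c_k$. Its tangent space consists of the $t$ with $t|_W=0$.

Consider the holomorphic map
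$$\Phi\colon\Gr(k,\EE|_B)\to\Gr(k,V_\CC),\qquad(\tau,W)\mapsto W.$$
A tangent vector of the source is a pair consisting of $t\in T_\tau B$ and a linear map $W\to V_\CC/W$ that lifts $t|_W$. The differential $d\Phi$ is the projection to the second entry. Hence
$$\ker d\Phi\cong\{t\in T_\tau B\mid t|_W=0\}=T_\tau B\cap T_\tau Y_W.$$
Let $e$ be the least dimension of this kernel, which is attained on a dense open set. Clearly $e\ge\max(0,n-c_k)$, and we have to prove equality.

Choose $(\tau,W)$ in this open set with $\tau$ Hodge generic. By the constant rank theorem, the fiber of $\Phi$ near $(\tau,W)$ is a manifold of dimension $e$. It projects injectively into $B\cap Y_W$. So $Y_W\cap\pi^{-1}(Z(3))$ has a component $U$ through $\tau$ of dimension at least $e$. If $e>n-c_k$, then by Fact~\ref{fact:as} the set $\pi(U)$ lies in a proper weakly special subvariety. That subvariety contains the Hodge generic point $\pi(\tau)$, so it is a point, and $e=0$.
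\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We have $n\ge2g-r\ge g$. By Proposition~\ref{prop:rank} for $k=1$, condition (1) of Proposition~\ref{prop:positive} holds on a dense open subset of the total space of $(\EE\oplus\EE)|_B$. If $r=g$, condition (2) follows from (1). If $r<g$, we apply Proposition~\ref{prop:rank} with $k=2$. On a dense open subset, the map in (2) then has rank $\min(n,2g-1)\ge2g-r$.

Both conditions thus hold at some $(z,v,w)$, and $\lambda_g\lambda_{g-r}\ne0$ on a model of $Z$. By Proposition~\ref{prop:vanish}, $Z$ has a degeneration of torus rank at most $r$.
\end{proof}

\section{The upper bound for arbitrary subvarieties}\label{sec:upper}

To treat subvarieties that are not Hodge generic, we decompose the monodromy group. Its factors that are full rational symplectic groups will be handled by Theorem~\ref{thm:generic}. For the other factors it is enough to bound the dimension of the symmetric domain. We start with the numerical estimates.

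\begin{Lemma}\label{le:num}
The function $d$ has the following properties.
\begin{enumerate}
\item $d(n)\ge2n-2$ and $d(n)\ge\lfloor n^2/4\rfloor$.
\item $d(a)+d(b)\le d(a+b)$. In particular, $d$ is nondecreasing.
\item $f\cdot h(h+1)/2\le d(fh)$ for $f\ge2$ and $h\ge1$.
\item If $h_1\ge\dots\ge h_l\ge1$ have sum $n$, then
$$2h_1-2+\sum_{i\ge2}\tfrac12h_i(h_i+1)\le d(n).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $q(n)=\lfloor n/2\rfloor(\lfloor n/2\rfloor+1)$. Then $d(n)=\max(2n-2,q(n))$, which gives (1). More precisely, $d(n)=q(n)+2$ for $n=3,5$, and $d(n)=q(n)$ otherwise.

For (2), assume $a\le b$. If $b\le5$, then $d(a)+d(b)=2(a+b)-4$ and we use (1). If $b\ge6$, we use
$$q(a+b)\ge q(a)+q(b)+2\lfloor a/2\rfloor\lfloor b/2\rfloor,$$
where the last term exceeds $2$ for $a=3,5$.

By (2) it is enough to prove (3) for $f=2,3$. For $f=2$ the left side is $q(2h)$. For $f=3$ and $h=1$ the claim is $3\le4$. For $f=3$ and $h\ge2$ the left side is an integer not exceeding $(3h)^2/4$.

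For (4), put $k=n-h_1$. If $k\le3$, then $h_i(h_i+1)/2\le2h_i$ for $i\ge2$, so the left side is at most $2n-2$. If $k\ge4$, it is at most
$$\tfrac k2(h_1-1)+\tfrac k2(h_1+1)=kh_1\le\lfloor n^2/4\rfloor.\qedhere$$
\end{proof}

Let $Z\subset\cA_g$ be a subvariety, and let $\widetilde Z\subset\HH_g$ be an irreducible component of the preimage of $Z(3)$. Let $H\subset\Sp(V)$ be the identity component of the Zariski closure of the monodromy group of the smooth locus of $Z(3)$. We recall what is known about $H$.

\begin{Fact}\label{fact:monodromy}
\
\begin{enumerate}
\item {\rm(\cite{andre}, \cite[\S3]{moonen})} The group $H$ is a semisimple normal subgroup of the generic Mumford--Tate group of $Z$. The simple factors of $\Lie H_\RR$ are absolutely simple. If $\fg_j$ are the non-compact factors and $X_j$ their Hermitian symmetric domains, then $\widetilde Z$ lies in an orbit of $H(\RR)^+$, isomorphic to $\prod_jX_j$.
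\item {\rm(\cite{satake}, \cite[\S1.3]{deligne})} On each irreducible constituent of $V_\CC$, at most one of the $\fg_j$ acts nontrivially. The possible $\fg_j$, and the nontrivial irreducible representations of $\fg_j$ that can occur in $V_\CC$, are:
\begin{itemize}
\item $\mathfrak{sp}_{2h}(\RR)$, with the standard representation;
\item $\mathfrak{su}(a,b)$ with $a\ge b$ and $a+b\ge3$, with the standard representation and its dual, and also their exterior powers if $b=1$;
\item $\mathfrak{so}^*(2m)$ with $m\ge5$, with the standard representation;
\item $\mathfrak{so}(2,m)$ with $m\ge5$, with the spin or half-spin representations.
\end{itemize}
\end{enumerate}
\end{Fact}

By (2), the spaces $V_j:=\fg_jV_\RR$ are mutually orthogonal symplectic subspaces of $V_\RR$. Writing $\dim V_j=2g_j$, we have $\sum_jg_j\le g$. We call $\fg_j$ {\em full} if $\fg_j=\mathfrak{sp}(V_j)$, and {\em rational full} if moreover $V_j$ is defined over $\QQ$.

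\begin{Lemma}\label{le:small}
Let $J$ be the set of all $j$ for which $\fg_j$ is not rational full. If $J$ is nonempty, then
$$\sum_{j\in J}\dim X_j\le d\Bigl(\sum_{j\in J}g_j\Bigr).$$
\end{Lemma}

\begin{proof}
Suppose first that $\fg_j$ is not full. We check from the list that $\dim X_j\le g_j^2/4$. Note that an irreducible representation that is not symplectic occupies at most half of a symplectic representation in which it occurs.
\begin{itemize}
\item For $\mathfrak{sp}_{2h}(\RR)$ the standard representation occurs at least twice. So $g_j\ge2h$, while $\dim X_j=h(h+1)/2\le h^2$.
\item For $\mathfrak{su}(a,b)$ we have $\dim X_j=ab$ and $g_j\ge a+b$. Indeed, all listed representations have dimension at least $a+b$. The symplectic ones are middle exterior powers with $a+b\ge6$, and have dimension at least $2(a+b)$.
\item For $\mathfrak{so}^*(2m)$ we have $\dim X_j=m(m-1)/2$ and $g_j\ge2m$.
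\item For $\mathfrak{so}(2,m)$ we have $\dim X_j=m$. If $m=5,6$, the representations are orthogonal of dimension $8$, so $g_j\ge8$. If $m\ge7$, then $2g_j\ge2^{\lfloor(m+1)/2\rfloor}$, which suffices.
\end{itemize}
Hence $\dim X_j\le d(g_j)$ by Lemma~\ref{le:num}(1).

Now let $\fg_j$ be full. The Galois group of $\overline\QQ/\QQ$ permutes the simple factors of $\Lie H_{\overline\QQ}$, and every conjugate $\fg'$ of $\fg_j$ is again the whole symplectic Lie algebra of $\fg'V$. By Fact~\ref{fact:monodromy}(1), $\fg'$ is defined over $\RR$. Its real form is therefore $\mathfrak{sp}(\fg'V_\RR)$, which is non-compact. So the Galois orbit of $\fg_j$ consists of some number $f$ of full factors with the same $g_j$, and $f\ge2$ exactly when $j\in J$. By Lemma~\ref{le:num}(3), such an orbit contributes at most $d(fg_j)$ to the left side. Adding up the contributions by Lemma~\ref{le:num}(2) proves the claim.
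\end{proof}

\begin{Prop}\label{prop:upper}
If $Z\subset\cA_g$ has no degeneration of torus rank one, then $\dim Z\le d(g)$.
\end{Prop}

\begin{proof}
If no factor is rational full, this follows from $\dim Z\le\sum_j\dim X_j$ and Lemma~\ref{le:small}. Otherwise, let $\fg_1$ be a rational full factor with $h:=g_1$ as large as possible. The generic Mumford--Tate group is connected and normalizes $H$, so it preserves $V_1$. Thus $V=V_1\oplus V_1^\perp$ is a decomposition of rational Hodge structures along $\widetilde Z$.

Choose $\gamma\in\Sp_{2g}(\QQ)$ taking this decomposition to the standard one, so that $\gamma\widetilde Z\subset\HH_h\times\HH_{g-h}$. The image of $\gamma\widetilde Z$ is a subvariety $Z'\subset\cA_h\times\cA_{g-h}$. The varieties $Z$ and $Z'$ have a common finite cover, over which their families of abelian varieties are isogenous. The torus rank of a semiabelian limit is an isogeny invariant, so $Z'$ has no degeneration of torus rank one either.

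Let $(x,y)$ be a very general point of $Z'$, and let $F\times\{y\}$ be a component through $(x,y)$ of the fiber of $Z'\to\cA_{g-h}$. The monodromy on $V_1$ is Zariski dense in $\Sp(V_1)$, so $x$ is Hodge generic in $\cA_h$. Hence $F\subset\cA_h$ is a Hodge generic subvariety with no degeneration of torus rank one. Theorem~\ref{thm:generic} with $r=1$ gives $\dim F\le2h-2$.

Since $\fg_1$ acts trivially on $V_1^\perp$, the image of $Z'$ in $\cA_{g-h}$ has dimension at most $\sum_{j\ne1}\dim X_j$. Consequently
$$\dim Z\le2h-2+\sum_{j\notin J,\ j\ne1}\tfrac12g_j(g_j+1)+\sum_{j\in J}\dim X_j.$$
By Lemma~\ref{le:num}(4), the terms before the last sum add up to at most $d(\sum_{j\notin J}g_j)$. Lemma~\ref{le:small} bounds the last sum, and Lemma~\ref{le:num}(2) gives $\dim Z\le d(g)$.
\end{proof}

\section{Examples attaining the bound}\label{sec:examples}

In all but two dimensions, real multiplication provides the examples.

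\begin{Prop}\label{prop:rm}
For every $g$ there is a subvariety of $\cA_g$ of dimension $\lfloor g/2\rfloor(\lfloor g/2\rfloor+1)$ all of whose degenerations have even torus rank.
\end{Prop}

\begin{proof}
Let $m=\lfloor g/2\rfloor$, and let $K$ be a real quadratic field. The Hilbert--Siegel variety of ppav of dimension $2m$ with real multiplication by the ring of integers of $K$ is uniformized by $\HH_m\times\HH_m$. It maps finitely to $\cA_{2m}$, so the image of a component is a subvariety of dimension $m(m+1)$. Endomorphisms extend to a semiabelian limit and act on its toric part. The rational character group of this torus is thus a vector space over $K$, and has even dimension over $\QQ$. For odd $g$, take the product with a fixed elliptic curve.
\end{proof}

For $g=3$ and $g=5$ we need examples of dimension two more than this. We cut them out by modular forms whose restrictions to the boundary have no common zero in $\cA_{g-1}$.

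Recall that modular forms of sufficiently divisible weight are the sections of the powers of an ample line bundle $L$ on $\cA_n^*$. For closed subsets $Y'\subset Y\subset\cA_n^*$, we say that $Y'$ is {\em principal in} $Y$ if it is the zero set of a section of a positive power of $L$ on the reduced scheme $Y$.

\begin{Lemma}\label{le:chain}
Suppose that there is a chain of closed subsets
$$\cA_{g-1}^*=Y_0\supset Y_1\supset\dots\supset Y_N=\cA_{g-2}^*,$$
each principal in the preceding one, and that $\dim\cA_g-N>\dim\cA_{g-2}$. Then $\cA_g$ has a subvariety of codimension at most $N$ with no degeneration of torus rank one.
\end{Lemma}

\begin{proof}
By Serre vanishing, a high power of the section defining $Y_{i+1}$ in $Y_i$ extends to a modular form on $\cA_{g-1}^*$. It extends further to $\cA_g^*$, since the Siegel operator is surjective in large even weight \cite{freitag}. The common zero set of the resulting $N$ forms meets $\cA_{g-1}^*$ exactly in $\cA_{g-2}^*$. In particular it is nonempty. Each of its components has dimension at least $\dim\cA_g-N>\dim\cA_{g-2}$, and therefore meets $\cA_g$. The intersection of such a component with $\cA_g$ is the required subvariety.
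\end{proof}

\begin{Lemma}\label{le:glue}
Let $P,Q\subset\cA_n^*$ be closed. If $P\cap Q$ is principal in $P$ and in $Q$, then it is principal in $P\cup Q$.
\end{Lemma}

\begin{proof}
After taking powers, the two defining sections have the same weight and both vanish on the scheme-theoretic intersection of $P$ and $Q$. They then glue to a section on $P\cup Q$ with zero set $P\cap Q$.
\end{proof}

We build the chains from theta constants. Fontanari and Pascolutti \cite{fp} used theta constants in this way to cover $\cM_g$ by affine sets for $g\le5$, and the strata that we use in genus four are essentially those of Atyam's affine stratification of $\cA_4$ \cite{atyam}.

In genus $n$ there are $M=2^{n-1}(2^n+1)$ even theta constants. Their eighth powers are modular forms of level two that are permuted by $\Sp_{2n}(\ZZ)$, see \cite{igusaBook}. For $x\in\cA_n^*$, let $\nu(x)$ be the number of them that vanish at a point above $x$. The elementary symmetric polynomial of degree $M-j$ in these eighth powers is a modular form of level one. At a point with $\nu\ge j$, it vanishes if and only if $\nu>j$. Thus
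\begin{equation}\label{eq:principal}
\text{if $\nu\ge j$ on a closed set $Y$, then $Y\cap\{\nu>j\}$ is principal in $Y$.}
\end{equation}
The Siegel operator annihilates the $4^{n-1}$ even theta constants whose upper characteristic is nonzero in the degenerating coordinate. Hence $\nu\ge4^{n-1}$ on the boundary $\cA_{n-1}^*$.

\begin{Prop}\label{prop:small}
For $g=3$ and $g=5$ there is a subvariety of $\cA_g$ of dimension at least $2g-2$ with no degeneration of torus rank one.
\end{Prop}

\begin{proof}
On $\cA_2^*$ we have $\nu=0$ at Jacobians, $\nu=1$ at products of elliptic curves, and $\nu\ge4$ on the boundary. By \eqref{eq:principal}, the chain $\cA_2^*\supset\{\nu\ge1\}\supset\cA_1^*$ satisfies the hypotheses of Lemma~\ref{le:chain} with $g=3$ and $N=2$. This gives a subvariety of dimension at least $6-2=4$.

For $g=5$ we need a chain in $\cA_4^*$ with $N=7$. Let $Y_1$ be the zero set of the Schottky cusp form. By \cite{igusaSchottky}, it is the union of the boundary and the locus of products of Jacobians. The number of nonvanishing even theta constants is multiplicative in products. For a Jacobian it is $3$ in genus one and $10$ in genus two. In genus three it is $36$, or $35$ for a hyperelliptic curve. In genus four it is $136$ or $135$ for a non-hyperelliptic curve, and $126$ for a hyperelliptic one. The values of $\nu$ on $Y_1$ are therefore as follows.
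$$
\begin{array}{l|c}
\text{genera of the factors}&\nu\\ \hline
4,\ \text{non-hyperelliptic}&0\text{ or }1\\
4,\ \text{hyperelliptic}&10\\
1+3,\ \text{non-hyperelliptic}&28\\
1+3,\ \text{hyperelliptic}&31\\
2+2&36\\
1+1+2&46\\
1+1+1+1&55\\
\text{boundary}&\ge64
\end{array}
$$
Write $S_j=Y_1\cap\{\nu\ge j\}$, and consider the chain
$$\cA_4^*\supset Y_1\supset S_1\supset S_{10}\supset S_{31}\supset S_{46}\supset S_{55}\supset\cA_3^*.$$
The first step is principal by construction. By \eqref{eq:principal} and the table, so are all the others, except possibly $S_{31}\subset S_{10}$ and $S_{46}\subset S_{31}$.

For the first of these, let $P$ be the union of $S_{31}$ and the closure of the hyperelliptic locus, and let $Q=S_{28}$. A limit in $\cA_4$ of hyperelliptic Jacobians has no non-hyperelliptic factor of genus three, so $P$ contains no point with $\nu=28$. Thus $P\cup Q=S_{10}$ and $P\cap Q=S_{31}$. By \eqref{eq:principal} with $j=10$ and $j=28$, the set $S_{31}$ is principal in $P$ and in $Q$. Lemma~\ref{le:glue} shows that it is principal in $S_{10}$.

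For the second, let $P$ be the union of $S_{46}$ and the closure of $Y_1\cap\{\nu=31\}$, and let $Q=S_{36}$. Every ppav in $P$ splits off a principally polarized elliptic curve. The decomposition of a ppav into indecomposable factors is unique, so $P$ contains no point with $\nu=36$. Thus $P\cup Q=S_{31}$ and $P\cap Q=S_{46}$, and we conclude as before, with $j=31$ and $j=36$.

Since $15-7=8>6=\dim\cA_3$, Lemma~\ref{le:chain} gives a subvariety of $\cA_5$ of dimension at least $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. It is attained by Proposition~\ref{prop:rm} for $g\ne3,5$, and by Proposition~\ref{prop:small} for $g=3,5$.
\end{proof}

\end{document}
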